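\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}[2]{\|#1\|_{\B^{#2}}}
\newcommand{\MT}{\mathsf M^{T}}

\title[A short proof of sharp Barron regularity]{A Short Proof of Sharp Barron Regularity for Coulombic Many-Electron Wave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ming and Yu proved that a Coulombic eigenfunction divided by the cut-off Jastrow factors lies in the spectral Barron space $\B^s$ for all $s<2$, and that no universal factor reaches $s=2$. They also showed that the $\B^{2-\eps}$ norm of the quotient $u$ is $\mathcal O(\eps^{-2})$, and that for a two-electron atom
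\[ \nb{u}{2-\eps}=32\pi Z|u(0,0)|\,\eps^{-2}+\mathcal O(\eps^{-1}). \]
We give a short, self-contained proof of all four statements. The upper bounds come from one multiplier estimate between Barron spaces of negative order, applied twice. The asymptotic formula comes from a cancellation among the three angles of the triangle formed by the particles, which reduces the leading coefficient to an elementary integral in two radial variables.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Consider $N\geq1$ electrons at $x=(x_1,\ldots,x_N)\in\R^{3N}$ and $L\geq1$ nuclei with charges $Z_\nu>0$, fixed at distinct points $R_\nu\in\R^3$. Their Hamiltonian
\[ H=-\Delta+V,\qquad V=-\sum_{i,\nu}\frac{Z_\nu}{|x_i-R_\nu|}+\sum_{i<j}\frac1{|x_i-x_j|}, \]
is self-adjoint on $H^2(\R^{3N})$. Throughout, $\psi\in H^2(\R^{3N})\setminus\{0\}$ solves $H\psi=E\psi$ with $E\in\R$.

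Such a function is locally Lipschitz by a theorem of Kato~\cite{Kato}. Fournais et al.~\cite{FHHS} found a factor, common to all eigenfunctions of $H$, whose removal leaves a function in $C^{1,1}_{\rm loc}$. We are concerned with the counterpart of these facts in the spectral Barron spaces. With
\[ \widehat f(\xi)=(2\pi)^{-d/2}\int_{\R^d}e^{-ix\cdot\xi}f(x)\dd x,\qquad \ip\xi=(1+|\xi|^2)^{1/2}, \]
the space $\B^s(\R^d)$, $s\in\R$, consists of the tempered distributions for which
\[ \nb fs=\int_{\R^d}\ip\xi^s|\widehat f(\xi)|\dd\xi<\infty. \]
Yserentant~\cite[Theorem~4.7]{Yserentant} showed that bound states lie in $\B^s$ for $s<1$, a range that is sharp for hydrogen. More general potentials were treated by Ming and Yu~\cite{MY25}.

\subsection{The Jastrow quotients}

Let $\chi\in C_c^\infty([0,\infty))$ take values in $[0,1]$, equal one on $[0,1]$, and vanish on $[2,\infty)$. For $x,y,z\in\R^3$, put
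\[ J(z)=\chi(|z|)|z|,\qquad q(x,y)=\chi(|x|)\chi(|y|)(x\cdot y)\log(|x|^2+|y|^2),\qquad q(0,0)=0. \]
The cut-off factors of \cite[Definition~1.4]{FHHS} are the exponentials of
\begin{align*}
F_{2,\rm cut}&=-\frac12\sum_{i,\nu}Z_\nu J(x_i-R_\nu)+\frac14\sum_{i<j}J(x_i-x_j),\\
F_{3,\rm cut}&=\frac{2-\pi}{12\pi}\sum_\nu\sum_{i<j}Z_\nu\,q(x_i-R_\nu,x_j-R_\nu),
\end{align*}
and the associated quotients are
\[ \phi=e^{-F_{2,\rm cut}}\psi,\qquad \phi_3=e^{-F_{2,\rm cut}-F_{3,\rm cut}}\psi. \]

\subsection{Main results}

We reprove the following theorem of Ming and Yu~\cite[Theorem~1.1]{MY}.

\begin{theorem}[Sharp Barron regularity]\label{thm:main}
Let $u$ be either $\phi$ or $\phi_3$.
\begin{enumerate}
\item $u\in\B^s(\R^{3N})$ for all $s<2$.
\item There are constants $M$ and $C$, determined by the choice of quotient, $N$, $E$, the charges and $\chi$, such that
\begin{equation}\label{eq:upper}
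\nb u{2-\eps}\leq\frac M{\eps^2}\nb u1\quad(0<\eps\leq\tfrac12),\qquad \nb u1\leq C\|u\|_{H^1}.
\end{equation}
The constant $M$ is computable and is given in \eqref{eq:M}.
\item It is impossible to assign to every system $(N,R,Z)$ a strictly positive, locally Lipschitz function $G$ in such a way that each eigenfunction of the system equals $Gv$ almost everywhere for some $v\in\B^2(\R^{3N})$.
\item Suppose that $N=2$, $L=1$, $R_1=0$ and $Z_1=Z>0$. Then, with $C$ depending only on $Z$, $E$ and $\chi$,
\begin{equation}\label{eq:sharp}
\left|\nb u{2-\eps}-\frac{32\pi Z|u(0,0)|}{\eps^2}\right|\leq\frac C\eps\nb u1\qquad(0<\eps\leq\tfrac12).
\end{equation}
Thus the exponent two in \eqref{eq:upper} cannot be lowered if $u(0,0)\neq0$. For $Z>1$, the scalar ground state satisfies this condition.
\end{enumerate}
\end{theorem}

The statement is slightly stronger than the one in \cite{MY}. The constant $M$ does not involve the nuclear positions, and Part~(iv) covers $\phi$ as well as $\phi_3$ without requiring $E$ to lie below the essential spectrum. Our contribution, however, is the proof.

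Part~(i) was obtained independently for bound states by Ehrlacher~\cite[Theorem~4.1]{Ehrlacher}, through dyadic estimates for a class of measures that is stable under convolution. The proof of Parts~(i) and~(ii) in \cite{MY} uses a bootstrap in Fourier--Lebesgue spaces, a classification of products of coefficients by rank, and H\"older exponents that vary with $\eps$. We replace these by one observation: multiplication by a component of $\nabla J$ maps $\B^{-\eps/3}$ to $\B^{-\eps}$ with norm $\mathcal O(\eps^{-1})$. This bound can be iterated, so products need no separate analysis.

For Part~(iv), Ming and Yu localize at the triple coalescence, split frequency space into two cones and a dyadically decomposed complement, and treat the exterior region by a partition of unity. We do not localize. Near the origin, the singular part of $|\nabla F_{2,\rm cut}|^2$ is a multiple of the sum of the cosines of two angles of the triangle $0,x,y$. We show that the sum of all three cosines has only a simple pole. The two angles can therefore be exchanged for the third, and the Fourier transform of that term separates in polar coordinates.

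Several ingredients come from earlier work. The conjugated equation is that of \cite{HHS,FHHS}, and the example for Part~(iii) is taken from \cite{FHHS}. The high-frequency Neumann series is Yserentant's~\cite{Yserentant} and is also used in \cite{Ehrlacher,MY}. Our multiplier bound is a Schur test, as are the Coulomb estimates in \cite[Section~3]{MYmixed}. The Fourier formula for the two-angle term, its cancellation at small total momentum, and the idea of freezing $u$ at the origin are from \cite{MY}. The sum of three cosines occurs in \cite{FHHS} as the three-electron term, where it is shown to need no logarithmic correction. None of these results is assumed below. Apart from textbook analysis, we quote only Zhislin's theorem and Harnack's inequality, both for the last sentence of Part~(iv).

The multiplier estimate is proved in \S~\ref{sec:mult} and the decay of the coefficients in \S~\ref{sec:coeff}. Parts~(i) and~(ii) follow in \S~\ref{sec:upper}, Part~(iii) in \S~\ref{sec:universal}, and Part~(iv) in \S~\ref{sec:pole}.

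\section{A multiplier estimate of negative order}\label{sec:mult}

Let $d=3N$ and $0<\eps\leq1/2$. No constant denoted by $C$ depends on $\eps$. We apply the Barron norms only to functions in $L^2(\R^d)$, and we allow the value $+\infty$. They increase with $s$ and satisfy
\[ \nb{\partial_kf}0\leq\nb f1,\qquad \nb{(1-\Delta)^{-1}f}{2-\eps}=\nb f{-\eps}. \]
In polar coordinates, for $m\geq2$ and $\delta>0$,
\begin{equation}\label{eq:radial}
\int_{\R^m}\ip\theta^{-m-\delta}\dd\theta\leq|\mathbb S^{m-1}|\int_0^\infty\frac{r\dd r}{(1+r^2)^{1+\delta/2}}=\frac{|\mathbb S^{m-1}|}\delta.
\end{equation}

A \emph{collision map} $\gamma(x)=\mathsf Mx-c\in\R^m$ is one of $x_i-R_\nu$, $x_i-x_j$ or $(x_i-R_\nu,x_j-R_\nu)$, with $i\neq j$. In each case $m\in\{3,6\}$ and
\begin{equation}\label{eq:MT}
|\theta|\leq|\MT\theta|\leq\sqrt2\,|\theta|,\qquad\theta\in\R^m.
\end{equation}
Consider a finite sum $\sum_\ell p_\ell\circ\gamma_\ell$, where each $\gamma_\ell$ is a collision map and each $p_\ell$ is a bounded function on $\R^{m_\ell}$. We call it a \emph{critical multiplier of size at most $\kappa$} if
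\[ \sum_\ell\sup_\theta\ip\theta^{m_\ell}|\widehat p_\ell(\theta)|\leq\kappa. \]
We call $c+\sum_\ell p_\ell\circ\gamma_\ell$, with $c$ constant, a \emph{Wiener multiplier of size at most $\kappa$} if $|c|+\sum_\ell\|\widehat p_\ell\|_{L^1}\leq\kappa$.

\begin{lemma}[Multiplier estimate]\label{lem:mult}
Let $w$ be a Wiener multiplier and let $a,a'$ be critical multipliers, all of size at most $\kappa$. For $f\in L^2(\R^d)$,
\begin{equation}\label{eq:one}
\nb{wf}0\leq\kappa\nb f0,\qquad \nb{af}{-\eps}\leq\frac{6\kappa}\eps\nb f{-\eps/3}.
\end{equation}
Consequently,
\begin{equation}\label{eq:two}
\nb{awf}{-\eps}\leq\frac{6\kappa^2}\eps\nb f0,\qquad \nb{aa'f}{-\eps}\leq\frac{108\kappa^2}{\eps^2}\nb f0.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq:one} for a single term $p\circ\gamma$. Since $\widehat p$ lies in $L^1$ or $L^2$, the product formula, applied in linear coordinates in which $\mathsf M$ is a projection, gives
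\[ \widehat{(p\circ\gamma)f}(\xi)=(2\pi)^{-m/2}\int_{\R^m}e^{-ic\cdot\theta}\,\widehat p(\theta)\widehat f(\xi-\MT\theta)\dd\theta. \]
The Wiener bound follows by integrating in $\xi$. In the critical case, Tonelli's theorem yields
\[ \nb{(p\circ\gamma)f}{-\eps}\leq(2\pi)^{-m/2}\kappa\int_{\R^d}I(\xi)|\widehat f(\xi)|\dd\xi,\qquad I(\xi)=\int_{\R^m}\ip{\xi+\MT\theta}^{-\eps}\ip\theta^{-m}\dd\theta. \]
Fix $\xi$, put $\delta=\eps/3$, and let $-\MT\theta_0$ be the orthogonal projection of $\xi$ onto the range of $\MT$. By \eqref{eq:MT} and Peetre's inequality,
\[ |\xi+\MT\theta|\geq|\theta-\theta_0|,\qquad \ip\xi\leq2\ip{\xi+\MT\theta}\ip\theta. \]
Hence
\[ \ip\xi^\delta I(\xi)\leq2^\delta\int_{\R^m}\ip{\theta-\theta_0}^{-2\delta}\ip\theta^{\delta-m}\dd\theta. \]
Both exponents are negative, so the integrand is at most $\ip{\theta-\theta_0}^{-m-\delta}+\ip\theta^{-m-\delta}$. By \eqref{eq:radial}, we obtain $I(\xi)\leq6\cdot2^\delta|\mathbb S^{m-1}|\,\eps^{-1}\ip\xi^{-\delta}$. This proves \eqref{eq:one}, because $2^{1/6}(2\pi)^{-m/2}|\mathbb S^{m-1}|<1$ for $m=3,6$.

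For \eqref{eq:two}, apply \eqref{eq:one} to one factor at a time. In the last inequality, $a'$ is estimated with $\eps/3$ in place of $\eps$.
\end{proof}

\section{Fourier decay of the Coulombic coefficients}\label{sec:coeff}

This section shows that the coefficients of the equation for $u$ are built from the two kinds of multipliers above. Set
\[ b=\nabla J,\qquad D(z)=\Delta J(z)-\frac2{|z|},\qquad c_0=\sqrt{8/\pi}. \]

\begin{lemma}[The two profiles]\label{lem:profiles}
The following hold.
\begin{enumerate}
\item $\widehat J$ is smooth and radial, and $|\theta|^4\widehat J(\theta)+c_0$ is a Schwartz function. Moreover, $\widehat D\in L^1(\R^3)$ and
\begin{equation}\label{eq:b}
|\widehat b(\theta)|\leq C\ip\theta^{-3},\qquad|\nabla\widehat b(\theta)|\leq C\ip\theta^{-4}.
\end{equation}
\item $|\widehat q(\theta)|\leq C\ip\theta^{-8}$ on $\R^6$.
\item $J$ and $q$ are Lipschitz functions in $H^2$, and $\Delta q$ is bounded.
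\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $J$ is radial and compactly supported. Since $\Delta^2|z|=-8\pi\delta_0$, we have $\Delta^2J=-8\pi\delta_0+g$ with $g\in C_c^\infty(\R^3)$. Thus $|\theta|^4\widehat J=-c_0+\widehat g$, and \eqref{eq:b} follows from $\widehat b=i\theta\widehat J$. The transform of $2/|z|$ is $c_0|\theta|^{-2}$, so $\widehat D=-|\theta|^{-2}\widehat g\in L^1(\R^3)$.

(ii) Write $X=(x,y)$ and $g_1(X)=q(X)-\frac14q(2X)$. Near the origin, $g_1=-(x\cdot y)\log4$, and hence $g_1\in C_c^\infty(\R^6)$. We have $\widehat q(\theta)=\widehat g_1(\theta)+2^{-8}\widehat q(\theta/2)$. As $\widehat q$ is bounded, iteration gives
\[ |\theta|^8|\widehat q(\theta)|\leq\sum_{k\geq0}|2^{-k}\theta|^8|\widehat g_1(2^{-k}\theta)|\leq C\sum_{k\geq0}\min\left\{\frac{|\theta|}{2^k},\frac{2^k}{|\theta|}\right\}\leq4C. \]

(iii) Membership in $H^2$ follows from (i) and (ii). The function $J$ is clearly Lipschitz, and $\widehat{\nabla q}\in L^1(\R^6)$ by (ii). Finally, $q$ is smooth away from the origin, and $\Delta q=16(x\cdot y)/|X|^2$ for $0<|X|<1$.
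\end{proof}

We treat both quotients together. Put $F=F_{2,\rm cut}$, and let $P=0$ if $u=\phi$ and $P=F_{3,\rm cut}$ if $u=\phi_3$. Define
\[ W=\Delta F-V+E+1=E+1-\frac12\sum_{i,\nu}Z_\nu D(x_i-R_\nu)+\frac12\sum_{i<j}D(x_i-x_j). \]
By Lemma~\ref{lem:profiles},
\begin{itemize}
\item each $\partial_kF$, as well as $\Delta P$, is a critical multiplier;
\item each $\partial_kP$, as well as $W$, is a Wiener multiplier.
\end{itemize}
Let $\kappa\geq1$ be a common bound for their sizes. It is read off from the defining sums in terms of $N$, $E$, the charges, and the numbers $\sup\ip\theta^4|\widehat J|$, $\sup\ip\theta^8|\widehat q|$ and $\|\widehat D\|_{L^1}$, which depend only on $\chi$. Set
\begin{equation}\label{eq:M}
M=400N\kappa^2.
\end{equation}

\begin{proposition}[The conjugated equation]\label{prop:eq}
The quotient $u$ belongs to $H^1$ and satisfies
\begin{equation}\label{eq:conj}
(1-\Delta)u=\mathcal Au,\qquad \mathcal A=|\nabla F|^2+\mathcal A_1,
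\end{equation}
where
\[ \mathcal A_1f=2\nabla(F+P)\cdot\nabla f+\bigl(2\nabla F\cdot\nabla P+|\nabla P|^2+\Delta P+W\bigr)f. \]
The coefficients of $\mathcal A$ are bounded, and for $f\in H^1$,
\begin{equation}\label{eq:A}
\nb{\mathcal A_1f}{-\eps}\leq\frac{100N\kappa^2}\eps\nb f1,\qquad \nb{\mathcal Af}{-\eps}\leq\frac M{\eps^2}\nb f1.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:profiles}(iii), $U=F+P$ is bounded, Lipschitz and in $H^2_{\rm loc}$, and so is $e^{-U}$. Hence $u=e^{-U}\psi\in H^1$. A product of two functions in $H^2_{\rm loc}$ lies in $W^{2,1}_{\rm loc}$ and obeys the Leibniz rule. Using $\Delta\psi=(V-E)\psi$, we find
\[ -\Delta u=2\nabla U\cdot\nabla u+\bigl(|\nabla U|^2+\Delta U-V+E\bigr)u, \]
which is \eqref{eq:conj}. The coefficients are bounded because all our multipliers are.

No term of $\mathcal A_1$ contains more than one critical factor. Lemma~\ref{lem:mult}, applied term by term, bounds $\nb{\mathcal A_1f}{-\eps}$ by
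\[ \left(\frac{12d\kappa}\eps+2d\kappa+\frac{12d\kappa^2}\eps+d\kappa^2+\frac{6\kappa}\eps+\kappa\right)\nb f1\leq\frac{100N\kappa^2}\eps\nb f1. \]
By \eqref{eq:two}, the remaining term $|\nabla F|^2f$ contributes at most $324N\kappa^2\eps^{-2}\nb f0$. Adding the two bounds and using $\eps\leq1/2$ proves \eqref{eq:A}.
\end{proof}

\section{Regularity and the endpoint upper bound}\label{sec:upper}

In view of \eqref{eq:A}, it only remains to pass from $H^1$ to $\B^1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
Let $\mathcal T=(1-\Delta)^{-1}\mathcal A$. By Proposition~\ref{prop:eq}, $u=\mathcal Tu$, and for $f\in H^1$,
\begin{equation}\label{eq:T}
\|\mathcal Tf\|_{H^2}\leq C\|f\|_{H^1},\qquad \nb{\mathcal Tf}{2-\eps}\leq M\eps^{-2}\nb f1.
\end{equation}
Let $\Pi$ be the projection onto the frequencies $|\xi|>K$. Taking $\eps=1/2$ in \eqref{eq:T}, we get
\[ \|\Pi\mathcal Tf\|_{H^1}\leq CK^{-1}\|f\|_{H^1},\qquad \nb{\Pi\mathcal Tf}1\leq4MK^{-1/2}\nb f1. \]
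Fix $K$ so that both factors are at most $1/2$, and put $v=u-\Pi u$. Then $u=v+\Pi\mathcal Tu$, so $u=\sum_{k\geq0}(\Pi\mathcal T)^kv$ in $H^1$. Fatou's lemma and the Cauchy--Schwarz inequality give
\[ \nb u1\leq\sum_{k\geq0}2^{-k}\nb v1\leq2\,\bigl|\{|\xi|\leq K\}\bigr|^{1/2}\|u\|_{H^1}. \]
Now \eqref{eq:T} with $f=u$ proves Part~(ii), and Part~(i) follows.
\end{proof}

\section{The obstruction for universal factors}\label{sec:universal}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
As in \cite{FHHS}, we show that the assignment already fails for one electron and one nucleus. The operator $-\Delta-Z/|z|$ on $\R^3$ has the eigenfunctions $\psi_1=e^{-Z|z|/2}$ and $\psi_2=z_1e^{-Z|z|/4}$. Suppose that $\psi_k=Gv_k$ with $v_k\in\B^2$. Fourier inversion gives $v_k\in C^2$. By continuity both identities hold everywhere, so $v_1>0$ and
\[ z_1e^{Z|z|/4}=v_2/v_1\in C^2(\R^3). \]
But the second derivative of $te^{Z|t|/4}$ tends to $\pm Z/2$ as $t\to0^\pm$, a contradiction.
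\end{proof}

\section{The double pole for a two-electron atom}\label{sec:pole}

Assume the setting of Part~(iv), and write $X=(x,y)\in\R^6$, with dual variables $(\xi,\eta)$. Since $b$ is odd,
\[ \nabla_xF=-\tfrac Z2b(x)+\tfrac14b(x-y),\qquad\nabla_yF=-\tfrac Z2b(y)+\tfrac14b(y-x). \]
Therefore
\begin{equation}\label{eq:square}
|\nabla F|^2=W_0-\frac Z4T,\qquad T=b(x)\cdot b(x-y)+b(y)\cdot b(y-x),
\end{equation}
where $W_0=\frac{Z^2}4(|b(x)|^2+|b(y)|^2)+\frac18|b(x-y)|^2$. The function $|b|^2$ equals one near the origin, so it belongs to $C_c^\infty(\R^3)$ and $W_0$ is a Wiener multiplier. Thus only $Tu$ can produce a double pole in \eqref{eq:conj}. We shall replace it by $-u(0,0)T_0$, where
\[ T_0=b(x)\cdot b(y). \]
Both $T$ and $T_0$ are bounded and compactly supported in $\R^6$.

\subsection{Cancellation among the three angles}

Near the origin, $T+T_0$ is the sum of the cosines of the angles of the triangle $0,x,y$. Its Fourier transform is equally symmetric.

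\begin{lemma}[Three-angle cancellation]\label{lem:cancel}
$\nb{T+T_0}{-\eps}\leq C/\eps$.
\end{lemma}

\begin{proof}
Put $\beta=\widehat b$, which is odd, and $\zeta=-\xi-\eta$. Since $x\cdot\xi+y\cdot\eta=x\cdot(\xi+\eta)-(x-y)\cdot\eta$, the transform of $b(x)\cdot b(x-y)$ is $\beta(\xi+\eta)\cdot\beta(-\eta)=\beta(\zeta)\cdot\beta(\eta)$, the dot product being bilinear. Hence the transform of $T+T_0$ is
\[ S=\beta(\xi)\cdot\beta(\eta)+\beta(\eta)\cdot\beta(\zeta)+\beta(\zeta)\cdot\beta(\xi). \]
Permutations of $(\xi,\eta,\zeta)$ preserve $S$ and the measure $\mathrm d\xi\dd\eta$. The middle one of the three lengths $|\xi|,|\eta|,|\zeta|$ is at most $|(\xi,\eta)|$. It follows that
\[ \nb{T+T_0}{-\eps}\leq6\int_{|\eta|\leq|\xi|\leq|\zeta|}\ip\xi^{-\eps}|S|\dd\xi\dd\eta. \]
In this region, the segment from $\xi$ to $\xi+\eta$ has length at most $|\xi|$, and both endpoints have norm at least $|\xi|$. It therefore stays at distance at least $|\xi|/2$ from the origin, and \eqref{eq:b} gives
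\[ |S|\leq|\beta(\eta)|\,|\beta(\xi)-\beta(\xi+\eta)|+|\beta(\zeta)|\,|\beta(\xi)|\leq C\ip\eta^{-2}\ip\xi^{-4}. \]
As $\int_{|\eta|\leq|\xi|}\ip\eta^{-2}\dd\eta\leq4\pi|\xi|$, the lemma follows from \eqref{eq:radial}.
\end{proof}

\subsection{The residue of the third angle}

The variables in $T_0$ are separated, so its norm can be computed directly.

\begin{lemma}[The residue]\label{lem:residue}
$\bigl|\nb{T_0}{-\eps}-128\pi\eps^{-2}\bigr|\leq C/\eps$.
\end{lemma}

\begin{proof}
We have $|\widehat T_0(\xi,\eta)|=|\xi\cdot\eta|\,|\widehat J(\xi)|\,|\widehat J(\eta)|$, and $\iint_{\mathbb S^2\times\mathbb S^2}|\omega\cdot\omega'|\dd\omega\dd\omega'=8\pi^2$. Define $h$ by $h(|\theta|)=|\theta|^3|\widehat J(\theta)|$. Then
\[ \nb{T_0}{-\eps}=8\pi^2\int_0^\infty\!\!\int_0^\infty\frac{h(r)h(s)}{(1+r^2+s^2)^{\eps/2}}\dd r\dd s. \]
By Lemma~\ref{lem:profiles}(i), $h(r)=c_0r^{-1}\mathbf 1_{r>1}+h_1(r)$ with $h_1\in L^1(0,\infty)$. The terms containing $h_1$ contribute at most $C/\eps$, because $\int_1^\infty r^{-1-\eps}\dd r=1/\eps$. For $r,s>1$, the ratio of $(1+r^2+s^2)^{-\eps/2}$ to $\max\{r,s\}^{-\eps}$ lies in $[3^{-\eps/2},1]\subset[1-\eps,1]$, and
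\[ \int_1^\infty\!\!\int_1^\infty\max\{r,s\}^{-\eps}\frac{\dd r\dd s}{rs}=2\int_1^\infty r^{-1-\eps}\log r\dd r=\frac2{\eps^2}. \]
The leading coefficient is thus $8\pi^2\cdot c_0^2\cdot2=128\pi$, with an error of at most $C/\eps$.
\end{proof}

\subsection{Freezing at the origin}

Multiplication by a coordinate turns one of the two critical factors in $T$ into a Wiener factor. We combine this fact with Hadamard's formula.

\begin{lemma}[Freezing]\label{lem:freeze}
If $f\in H^1\cap\B^1$, then $\nb{T(f-f(0))}{-\eps}\leq C\eps^{-1}\nb f1$.
\end{lemma}

\begin{proof}
The transform of $z_kb_l(z)$ is $i\partial_k\widehat b_l$, which is integrable on $\R^3$ by \eqref{eq:b}. Each coordinate $X_k$ is a linear combination of the components of $x$ and $x-y$, and also of those of $y$ and $y-x$. Hence $X_kT$ is a finite sum of products of a critical multiplier and a Wiener multiplier. By \eqref{eq:two},
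\[ \nb{X_kTg}{-\eps}\leq C\eps^{-1}\nb g0,\qquad g\in L^2(\R^6). \]
Since $f\in\B^1$, it is $C^1$ with bounded gradient, and
\[ T(X)\bigl(f(X)-f(0)\bigr)=\sum_{k=1}^6\int_0^1X_kT(X)\,(\partial_kf)(tX)\dd t. \]
The integrand is bounded and supported in a fixed compact set, so the Fourier transform commutes with the integral. Dilations preserve the $\B^0$ norm, so $\nb{(\partial_kf)(t\,\cdot)}0\leq\nb f1$ for all $t>0$. Tonelli's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Put $u_0=u(0,0)$, so that $|u_0|\leq\nb u1$. By \eqref{eq:conj} and \eqref{eq:square},
\[ (1-\Delta)u-\frac Z4u_0T_0=-\frac Z4u_0(T+T_0)-\frac Z4T(u-u_0)+W_0u+\mathcal A_1u. \]
Each of the four terms on the right has $\B^{-\eps}$ norm at most $C\eps^{-1}\nb u1$, by Lemma~\ref{lem:cancel}, Lemma~\ref{lem:freeze}, \eqref{eq:one} and \eqref{eq:A}, respectively. Since $\nb u{2-\eps}=\nb{(1-\Delta)u}{-\eps}$, the triangle inequality and Lemma~\ref{lem:residue} give \eqref{eq:sharp}.

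Now let $Z>1$. Zhislin's theorem states that the bottom of the spectrum of an $N$-electron atom with $Z>N-1$ is an eigenvalue below the essential spectrum; see \cite{Zhislin} and \cite[Corollary~11.10]{Simon}. If $\psi$ is a ground state, then $|\psi|$ also minimizes the energy and is a ground state, so we may assume that $u\geq0$. Harnack's inequality \cite[Theorem~8.20]{GT} states that a nonnegative $H^1$ solution on $\R^d$ of $\Delta u+A\cdot\nabla u+cu=0$, with $A$ and $c$ bounded, satisfies $\sup_Bu\leq C_B\inf_Bu$ on every ball $B$. Equation~\eqref{eq:conj} has this form, and $u$ is continuous and not identically zero. Hence $u(0,0)>0$.
\end{proof}

\section{Concluding remarks}

The proof locates the double pole in a single term, the product $b(x)\cdot b(y)$ of the two electron--nucleus directions. Each of its factors supplies one power of $\eps^{-1}$, as Lemma~\ref{lem:mult} allows and Lemma~\ref{lem:residue} confirms. The logarithmic factor enters the conjugated equation only through $\mathcal A_1$, and the value of its coefficient $(2-\pi)/(12\pi)$ plays no role. This explains why $\phi$ and $\phi_3$ have the same leading asymptotics, although the logarithmic factor is needed for the $C^{1,1}$ theorem of \cite{FHHS}.

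\end{document}
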